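\documentclass[12pt,reqno]{article}
\usepackage[a4paper, hmargin=2.5cm, vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection}{1em}{}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{definition}{Definition}

\title{On the Kiro--Sodin asymptotics of the functions $K$ and $E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the asymptotic formulas of Kiro and Sodin for
\[
K(z)=\frac1{2\pi\ii}\int_{\mathcal L_\alpha} z^{-s}\gamma(s)\,\dd s
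\qquad\text{and}\qquad
E(z)=\sum_{n\ge0}\frac{z^n}{\gamma(n+1)}\,,
\]
under their hypotheses and in their full domains. Both formulas come from one concavity
estimate along a straight ray.
\end{abstract}

\section{Introduction and main results}

\subsection{The functions $K$ and $E$.}
Let $\frac\pi2<\alpha_0\le\pi$ and $c_\gamma>0$. Consider a zero-free analytic function
$\gamma$ in the angle $|\arg(s+c_\gamma)|<\alpha_0$ which takes positive values at the real
points of this angle. It generates the functions
\[
K(z)=\frac1{2\pi\ii}\int_{\mathcal L_\alpha} z^{-s}\gamma(s)\,\dd s\,,
\qquad
E(z)=\sum_{n\ge0}\frac{z^n}{\gamma(n+1)}\,.
\]
Here $\frac\pi2<\alpha<\alpha_0$, and the contour $\mathcal L_\alpha$ comes to the origin along
the ray $\arg s=-\alpha$ and leaves along the ray $\arg s=\alpha$. Under the conditions listed
below, $E$ is entire, while $K$ is an entire function of $\log z$ and does not depend on
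$\alpha$. In the summation method attached to the moments $\gamma(n+1)$, these functions play
the roles that $e^{z}$ and $e^{-z}$ play in Borel's method.

Kiro and Sodin \cite{KS} found the behaviour of $K$ and $E$ at infinity. The aim of this note is
to give a simpler proof of their two theorems.

\subsection{Admissible functions.}
Take the branch of $\log\gamma$ that is real on the real axis, and let
\[
\log L(s)=\frac{\log\gamma(s)}s\,,\qquad \e(s)=s\,\frac{L'(s)}{L(s)}\,.
\]

\begin{definition}[\cite{KS}]
The function $\gamma$ is \emph{admissible} if the restriction of $\e$ to the positive ray is
positive and bounded, and
\begin{itemize}
\item[{\rm(A)}] $\displaystyle\int^\infty\frac{\e(\rho)}\rho\,\dd\rho=\infty$;
\item[{\rm(B)}] $\rho\,\e'(\rho)=o(\e(\rho))$ as $\rho\to\infty$;
\item[{\rm(C)}] $\e(\rho e^{\ii\theta})/\e(\rho)\to1$ as $\rho\to\infty$, uniformly in
$|\theta|\le\alpha$, for each $\alpha<\alpha_0$.
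\end{itemize}
\end{definition}

\subsection{The saddle point.}
The critical points of $s\mapsto z^{-s}\gamma(s)$ are the solutions of
\begin{equation}\label{eq:saddle}
\Phi(s)=\log z,\qquad\text{where}\quad \Phi=(\log\gamma)'=\log L+\e\,.
\end{equation}
Let $S(\alpha)=\{s\colon|\arg s|<\alpha,\ |s|>\rho_0\}$, where $\alpha<\alpha_0$ and $\rho_0$ is
large. We shall see in Section~\ref{sect:regularity} that $\Phi$ is univalent in $S(\alpha)$.
Thus, for $z$ in the domain
\[
\Omega(\alpha)=\{z\colon \log z\in\Phi(S(\alpha))\}
\]
on the Riemann surface of the logarithm, equation \eqref{eq:saddle} has exactly one solution
$s_z=\rho_ze^{\ii\theta_z}$ in $S(\alpha)$. Increasing $\rho_0$ removes only a bounded part of
$\Omega(\alpha)$, and we shall do so whenever convenient.

\subsection{The asymptotic formulas.}
The following statements are Theorems 1 and 2 of \cite{KS}. In both, $s=s_z$, and the square root
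is the branch that is positive for $s>0$. Note that $s/\e(s)=L(s)/L'(s)$ and
$s\e(s)=s^2L'(s)/L(s)$.

\begin{theorem}\label{thm:K}
Let $\gamma$ be admissible and let $\delta>0$. Then, uniformly as $z\to\infty$ in
$\Omega(\alpha_0-\delta)$,
\[
K(z)=(1+o(1))\sqrt{\frac{s}{2\pi\e(s)}}\;e^{-s\e(s)}\,.
\]
\end{theorem}

\begin{theorem}\label{thm:E}
Let $\gamma$ be admissible, with $\bar\e=\limsup_{\rho\to\infty}\e(\rho)<2$. Let $\delta>0$ be
so small that $\theta_0=\frac\pi2+\delta$ satisfies $\theta_0<\alpha_0$ and
$\theta_0\bar\e<\pi$. Then, uniformly as $z\to\infty$,
\[
zE(z)+\frac1{\gamma(0)}=
\begin{cases}
\displaystyle(1+o(1))\sqrt{\frac{2\pi s}{\e(s)}}\;e^{s\e(s)}+o(1), & z\in\Omega(\theta_0),\\[3mm]
o(1), & z\in\mathbb C\setminus\Omega(\theta_0).
\end{cases}
\]
\end{theorem}

\noindent
The inequality $\theta_0\bar\e<\pi$ places $\Omega(\theta_0)$ in the plane cut along the negative
ray; see \eqref{eq:arcs} below.

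\medskip
The case when $\e$ has a positive limit and Lindel\"of's case $L(s)=\log(s+e)$ are older;
references can be found in \cite{KS}. A related family of entire functions was treated by
Gerhold \cite{Gerhold}, who also combined Plana's formula with the saddle-point method. In the
general case, the only proof known to us is the original one; the later papers
\cite{Kiro1,Kiro2} quote it. That proof splits each theorem into three cases according to the
position of $z$, and estimates six contours piece by piece.

\subsection{The method.}
We use one family of contours for $K$ and one for $E$. Each contour has two straight links. One
link is a ray through $s_z$, directed so that the logarithm of the modulus of the integrand is
concave along all of it, apart from a bounded piece. Lemma~\ref{lem:ray} then bounds the
integrand on the whole ray at once. For $K$, we compute the asymptotics only at positive $z$,
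and Vitali's theorem extends it to the complex domain. For $E$, the complement of
$\Omega(\theta_0)$ needs no contour of its own, since $|z^s|$ decreases with $\arg z$ when
$\im s>0$.

Several ingredients are not ours. From \cite{KS} we keep the elementary estimates of
Lemma~\ref{lem:reg}, the Abel--Plana reduction, the comparison of a ray with its mirror image,
and the idea of starting the contour for $E$ in the left half-plane. For some positions of $s_z$
our rays issue from the origin, as do rays used there. Deriving an exponential majorant from
concavity is a standard device in the real Laplace method; cf.\ \cite{BKR}. The use of Vitali's
theorem is Montel's classical argument \cite[\S\S5.21--5.23]{Titchmarsh}. No result of \cite{KS}
is assumed below.

\section{Preliminaries}

Fix $\alpha\in(\frac\pi2,\alpha_0)$, and denote by $\Delta$ the closed angle $|\arg s|\le\alpha$,
vertex included. The function $\log\gamma$ is analytic in a neighbourhood of $\Delta$. We write
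$z=re^{\ii\psi}$ and
\[
G(z,s)=\log\gamma(s)-s\log z\,.
\]
Then
\begin{equation}\label{eq:G}
G'_s=\Phi(s)-\log z,\qquad G''_{ss}=\Phi'(s),\qquad G-sG'_s=-s\e(s)\,.
\end{equation}
The letters $c$ and $C$ stand for positive constants that do not depend on $z$ and $s$.

\subsection{Consequences of admissibility.}\label{sect:regularity}
By (A) and the boundedness of $\e$, we have $\log L(\rho)\to+\infty$ and
$\log L(\rho)=O(\log\rho)$. By (B), $(\log\e)'(\rho)=o(1/\rho)$, whence
\begin{equation}\label{eq:slow}
\e(\rho)=\rho^{o(1)},\qquad\text{and}\qquad
\e(t\rho)=(1+o(1))\,\e(\rho)\quad\text{uniformly in }\tfrac12\le t\le2\,.
\end{equation}

\begin{lemma}\label{lem:reg}
Uniformly as $s=\rho e^{\ii\theta}\to\infty$ in $\Delta$,
\begin{gather}
s\Phi'(s)=(1+o(1))\,\e(\rho),\label{eq:Phi'}\\
\log L(s)=\log L(\rho)+(\ii+o(1))\,\theta\e(\rho),\qquad
\Phi(s)=\Phi(\rho)+(\ii+o(1))\,\theta\e(\rho).\label{eq:arcs}
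\end{gather}
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:reg}}:
By (C) and \eqref{eq:slow}, $\e(v)-\e(\rho)=o(\e(\rho))$ in the disk $|v-s|\le c\rho$, if $c$ is
small enough. Cauchy's estimate gives $s\e'(s)=o(\e(\rho))$. Since $s\Phi'=\e+s\e'$, we
get \eqref{eq:Phi'}. The $\theta$-derivatives of $\log L(s)$ and $\Phi(s)$ are $\ii\e(s)$ and
$\ii s\Phi'(s)$. Integrating them from $0$ to $\theta$, we get \eqref{eq:arcs}. \hfill$\Box$

\medskip
By \eqref{eq:Phi'}, the derivative of $w\mapsto\Phi(e^w)$ has positive real part in the
half-strip $\re w>\log\rho_0$, $|\im w|<\alpha$. The half-strip is convex, so $\Phi$ is univalent
in $S(\alpha)$. By \eqref{eq:arcs}, for $z\in\Omega(\alpha)$ the conditions $r\to\infty$ and
$\rho_z\to\infty$ are equivalent, and $\psi$ has the same sign as $\theta_z$.

Relation \eqref{eq:arcs} also shows that, for bounded $\log z$,
\begin{equation}\label{eq:infinity}
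\re G(z,\rho e^{\ii\theta})=\rho\,\bigl(\cos\theta\,\log L(\rho)+O(1)\bigr),
\qquad |\theta|\le\alpha,\quad\rho\to\infty.
\end{equation}
Hence $e^{G}$ decays faster than any exponential where $\cos\theta\le-c$, and $e^{-G}$ does so
where $\cos\theta\ge c$. This justifies the definitions of $K$ and $E$, and allows us to move the
infinite ends of contours within such angles.

\subsection{The function $G$ near the saddle point.}
For $z\in\Omega(\alpha)$, the natural unit of length near $s_z$ is
\[
\lambda=\sqrt{\rho_z/\e(\rho_z)}\,.
\]
By \eqref{eq:slow}, $\rho_z/\lambda\to\infty$ as $z\to\infty$. So \eqref{eq:slow} and
\eqref{eq:Phi'}, the latter applied in a slightly wider angle, give
\begin{equation}\label{eq:local2}
\lambda^2\,\Phi'(s_z+\lambda u)=e^{-\ii\theta_z}+o(1)\,.
\end{equation}
Since $G'_s(z,s_z)=0$, two integrations yield
\begin{equation}\label{eq:local}
G(z,s_z+\lambda u)-G(z,s_z)=\tfrac12e^{-\ii\theta_z}u^2+o(1)\,.
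\end{equation}
Both relations are uniform for $u$ in a bounded subset of $\mathbb C$, as $z\to\infty$ in
$\Omega(\alpha)$. By \eqref{eq:G} and (C), the quantities that appear in the theorems are
\begin{equation}\label{eq:dictionary}
s_z\e(s_z)=-G(z,s_z),\qquad \sqrt{s_z/\e(s_z)}=(1+o(1))\,\lambda e^{\ii\theta_z/2}\,.
\end{equation}

\subsection{Estimate of $\re G$ on a ray.}
This is the main estimate.

\begin{lemma}\label{lem:ray}
Fix $\kappa>0$ and one of the signs $\pm$. Let $z\in\Omega(\alpha)$ be large, and let
$J=\{a+te^{\ii\ph}\colon t\ge0\}$ be a ray in $\Delta$ that contains $s_z$ and satisfies
\begin{equation}\label{eq:angle}
\pm\cos(2\ph-\arg s)\le-\kappa,\qquad s\in J\setminus\{0\}.
\end{equation}
Then
\begin{equation}\label{eq:majorant}
\pm\re\bigl[G(z,s)-G(z,s_z)\bigr]\le C-\frac{\kappa\,|s-s_z|}{2\lambda}\,,\qquad s\in J,
\end{equation}
and consequently,
\begin{equation}\label{eq:L1}
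\int_J\bigl|e^{\pm G(z,s)}\bigr|\,|\dd s|\le C\lambda\,\bigl|e^{\pm G(z,s_z)}\bigr|\,.
\end{equation}
The constants, and the required size of $z$, depend only on $\gamma$, $\alpha$ and $\kappa$.
\end{lemma}

\noindent{\em Proof of Lemma~\ref{lem:ray}}:
By Taylor's formula, the left-hand side of \eqref{eq:majorant} equals
\[
\int_{[s_z,s]}|s-v|\,q(v)\,|\dd v|,\qquad q(v)=\pm\re\bigl[e^{2\ii\ph}\Phi'(v)\bigr].
\]
By \eqref{eq:Phi'} and \eqref{eq:angle}, there is $\rho_1=\rho_1(\gamma,\alpha,\kappa)$ such that
$q(v)\le0$ for $v\in J$, $|v|\ge\rho_1$. By \eqref{eq:local2} and \eqref{eq:angle},
$q(v)\le-\kappa/(2\lambda^2)$ for $|v-s_z|\le\lambda$. Therefore, the points with
$|v|\ge\rho_1$ contribute at most
\[
-\frac{\kappa}{2\lambda^2}\cdot\lambda\cdot\bigl(|s-s_z|-\lambda\bigr)
=\frac\kappa2-\frac{\kappa\,|s-s_z|}{2\lambda}
\]
to the integral (for $|s-s_z|\le\lambda$ this bound is non-negative, and so holds trivially).

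Now suppose that $[s_z,s]$ contains a point $v$ with $|v|<\rho_1$. By \eqref{eq:angle}, the
real-linear function $\ell(w)=\mp\re(e^{-2\ii\ph}w)$ satisfies $\kappa|w|\le\ell(w)\le|w|$ on
$J$. For large $z$ we have $\ell(v)<\rho_1<\ell(s_z)$. Since $v$ lies between $s_z$ and $s$, this
forces $\ell(s)<\rho_1$, and so $|s|<\rho_1/\kappa$. As $\Phi'$ is bounded on bounded parts of
$\Delta$, the points with $|v|<\rho_1$ contribute $O(1)$. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:K}}

Choose $\alpha\in(\frac\pi2,\alpha_0)$ with $\alpha>\alpha_0-\delta$. The function
\[
R(s)=K\bigl(e^{\Phi(s)}\bigr)\,\sqrt{\frac{2\pi\e(s)}{s}}\;e^{s\e(s)}
\]
is analytic in $S(\alpha)$, since $\re\e>0$ there by (C). We have to show that $R(s)\to1$
uniformly as $s\to\infty$ in $S(\alpha_0-\delta)$.

\subsection{The function $R$ is bounded.}
Since $R(\bar s)=\overline{R(s)}$, we may assume that $0\le\theta_z<\alpha$, and thus
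$\psi\ge0$. Put
\[
\beta=\min\bigl(\alpha,\tfrac{2\pi}3\bigr),\qquad \ph=\max(\theta_z,\beta).
\]
As $0\le\theta_z\le\ph<\pi$, there is a ray $J$ with direction $e^{\ii\ph}$ that starts at a
real point $a\ge0$ and contains $s_z$. It lies in the upper half of $\Delta$. If
$\theta_z\ge\beta$, then $a=0$ and $2\ph-\arg s=\theta_z$ on $J$. Otherwise,
$0\le\arg s\le\beta=\ph$ on $J$. Either way,
\[
\beta\le2\ph-\arg s\le2\pi-\beta,
\]
so \eqref{eq:angle} holds with the plus sign and $\kappa=|\cos\beta|$.

By \eqref{eq:infinity}, we can replace $\mathcal L_\alpha$ by the wedge formed by $J$ and its
mirror image $\bar J$, both oriented away from $a$:
\begin{equation}\label{eq:wedge}
K(z)=\frac1{2\pi\ii}\Bigl(\int_J-\int_{\bar J}\Bigr)e^{G(z,s)}\,\dd s\,.
\end{equation}
For $s\in J$, we have $|e^{G(z,\bar s)}|=e^{-2\psi\im s}\,|e^{G(z,s)}|\le|e^{G(z,s)}|$. Hence
\eqref{eq:L1} gives $|K(z)|\le C\lambda|e^{G(z,s_z)}|$. In view of \eqref{eq:dictionary}, $R$ is
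bounded in $S(\alpha)$.

\subsection{The limit along the positive ray.}
Let $\theta_z=0$. Then $\psi=0$, $a=s_z$, $\ph=\beta$, and the two integrals in \eqref{eq:wedge}
are complex conjugate. Substitute $s=s_z+\lambda u$. By \eqref{eq:local}, \eqref{eq:majorant} and
dominated convergence,
\[
\frac{K(z)}{\lambda\,e^{G(z,s_z)}}\ \longrightarrow\
\frac1\pi\,\im\int_0^{e^{\ii\beta}\infty}e^{u^2/2}\,\dd u
=\frac1\pi\,\im\int_0^{\ii\infty}e^{u^2/2}\,\dd u=\frac1{\sqrt{2\pi}}\,.
\]
The rotation of the ray is legitimate because $\frac\pi2<\beta<\frac{3\pi}4$. Thus $R(\rho)\to1$
as $\rho\to+\infty$.

\subsection{Applying Vitali's theorem.}
This theorem says that a uniformly bounded sequence of analytic functions in a domain, which
converges on a set with a limit point in the domain, converges uniformly on compact subsets
\cite[\S5.21]{Titchmarsh}. For large $n$, the functions $w\mapsto R(nw)$ are analytic and
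uniformly bounded in $\{\frac12<|w|<3,\ |\arg w|<\alpha\}$, and they tend to $1$ on the interval
$(\frac12,3)$. Hence they tend to $1$ uniformly on
$\{1\le|w|\le2,\ |\arg w|\le\alpha_0-\delta\}$. Theorem~\ref{thm:K} follows. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:E}}

Choose $\alpha\in(\theta_0,\alpha_0)$. By symmetry, we may assume that $0\le\psi\le\pi$. Put
\[
f(s)=\frac{z^s}{\gamma(s)}=e^{-G(z,s)},\qquad\text{so that}\qquad
zE(z)+\frac1{\gamma(0)}=\sum_{n\ge0}f(n)\,.
\]

\subsection{From the sum to an integral.}
We first show that
\begin{equation}\label{eq:sum-int}
\sum_{n\ge0}f(n)=\int_0^\infty f(s)\,\dd s+o(1),\qquad r\to\infty,
\end{equation}
uniformly in $\psi$. Fix $0<\sigma_0<\min(c_\gamma,1)$ and $\frac\pi2\bar\e<b<\pi$. For
$s=\sigma+\ii t$,
\[
\log|\gamma(s)|=\sigma\log|L(s)|-t\,\im\log L(s)\,.
\]
As $s\to\infty$ in the half-plane $\sigma\ge-\sigma_0$, relation \eqref{eq:arcs} shows that
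$\log|L(s)|$ tends to $+\infty$ and is $O(\log|s|)$, while $\limsup|\im\log L(s)|<b$. Therefore,
for every $M\ge0$,
\begin{equation}\label{eq:gamma}
|\gamma(\sigma+\ii t)|^{-1}\le C_M\,e^{-M\sigma+b|t|},\qquad\sigma\ge-\sigma_0\,.
\end{equation}
In particular, for fixed $z$ we have $f(s)=O(e^{-\sigma+(\pi+b)|t|})$, where $\pi+b<2\pi$. Under
this bound, the Abel--Plana formula holds:
\[
\sum_{n\ge0}f(n)=\int_{-\sigma_0}^\infty f(s)\,\dd s
+\int_{-\sigma_0}^{-\sigma_0+\ii\infty}\frac{f(s)\,\dd s}{e^{-2\pi\ii s}-1}
+\int_{-\sigma_0}^{-\sigma_0-\ii\infty}\frac{f(s)\,\dd s}{e^{2\pi\ii s}-1}\,.
\]
(To recall why, integrate $f(s)/(e^{2\pi\ii s}-1)$ around the rectangle
$-\sigma_0\le\sigma\le N+\frac12$, $|t|\le T$. On the upper half of the boundary, write the kernel
as $-1-1/(e^{-2\pi\ii s}-1)$ and move the integral of the first term to the real axis. Then let
$T\to\infty$, and afterwards let the integer $N\to\infty$.)

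On the vertical rays, the moduli of the denominators are at least $ce^{2\pi|t|}$. So, by
\eqref{eq:gamma} with $M=0$, the last two integrals are $O(r^{-\sigma_0})$ uniformly in $\psi$.
Finally, $\int_{-\sigma_0}^0|f(\sigma)|\,\dd\sigma\le C/\log r$. This proves \eqref{eq:sum-int}.

\subsection{The integral for $z\in\bar\Omega(\theta_0)$.}
Let $0\le\theta_z\le\theta_0$, and put
\[
\ph=\min\bigl(\theta_z,\tfrac\pi4\bigr).
\]
Then $s_z=pe^{\ii\alpha}+de^{\ii\ph}$, where
\begin{equation}\label{eq:sines}
0\le p=\rho_z\,\frac{\sin(\theta_z-\ph)}{\sin(\alpha-\ph)}\le C\rho_z,\qquad
d=\rho_z\,\frac{\sin(\alpha-\theta_z)}{\sin(\alpha-\ph)}\ge c\rho_z\,.
\end{equation}
Let $a=pe^{\ii\alpha}$ and $J=\{a+te^{\ii\ph}\colon t\ge0\}$. By \eqref{eq:infinity}, we can
replace the positive ray in \eqref{eq:sum-int} by the contour
\[
\Gamma_z=[0,a]+J,
\]
which lies in the upper half of $\Delta$.

\subsubsection{Integral over $J$.}
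If $\theta_z\le\frac\pi4$, then $a=0$ and $2\ph-\arg s=\theta_z$ on $J$. Otherwise,
$\frac\pi4\le\arg s\le\alpha$ and $\cos(2\ph-\arg s)=\sin(\arg s)$ on $J$. So \eqref{eq:angle}
holds with the minus sign and $\kappa=\min(\sin\frac\pi4,\sin\alpha)$.

Substitute $s=s_z+\lambda te^{\ii\ph}$, $t\ge-d/\lambda$, and note that $d/\lambda\to\infty$. By
\eqref{eq:majorant}, $|f(s)/f(s_z)|\le Ce^{-\kappa|t|/2}$. By \eqref{eq:local}, for bounded $t$
we have $f(s)/f(s_z)=e^{-\omega t^2/2}+o(1)$, where $\omega=e^{\ii(2\ph-\theta_z)}$ and
$\re\omega\ge\kappa$. Hence, uniformly in $\theta_z$,
\begin{align}
\int_Jf(s)\,\dd s
&=\lambda e^{\ii\ph}f(s_z)\Bigl(\int_{-\infty}^\infty e^{-\omega t^2/2}\,\dd t+o(1)\Bigr)\nonumber\\
&=(1+o(1))\sqrt{2\pi}\,\lambda e^{\ii\theta_z/2}f(s_z)\,.\label{eq:main}
\end{align}
By \eqref{eq:dictionary}, this is the main term in Theorem~\ref{thm:E}.

\subsubsection{Integral over $[0,a]$.}
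Let $h(t)=\log|f(te^{\ii\alpha})|$. By \eqref{eq:G}, the functions $h''$ and $h-th'$ do not
depend on $z$, and, by \eqref{eq:Phi'} and (C),
\[
h''(t)=(|\cos\alpha|+o(1))\,\frac{\e(t)}t\,,\qquad
h(t)-th'(t)=-(|\cos\alpha|+o(1))\,t\e(t),\qquad t\to\infty.
\]
Thus, for every large enough $T$, chosen independently of $z$, the function $h$ is convex on
$[T,\infty)$ and satisfies $h(t)\le th'(t)-\sqrt t$ there. Let $T\le t\le p$. If $h'(t)\le0$, then
$h(t)\le-\sqrt t$. If $h'(t)>0$, then $h(t)\le h(p)$ by convexity. Hence
\[
\int_{[0,a]}|f(s)|\,|\dd s|\le
\int_0^T\frac{r^{t\cos\alpha}}{|\gamma(te^{\ii\alpha})|}\,\dd t
+\int_T^\infty e^{-\sqrt t}\,\dd t+p\,|f(a)|\,.
\]
The second term is as small as we please if $T$ is large. For fixed $T$, the first term tends to
zero as $r\to\infty$. Since $a\in J$, estimates \eqref{eq:majorant} and \eqref{eq:sines} bound
the third term by $C\rho_ze^{-c\rho_z/\lambda}|f(s_z)|$. Recalling that
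$\rho_z/\lambda\to\infty$, we obtain
\begin{equation}\label{eq:segment}
\int_{[0,a]}|f(s)|\,|\dd s|\le o(1)+o\bigl(\lambda|f(s_z)|\bigr)\,.
\end{equation}
Together, \eqref{eq:sum-int}, \eqref{eq:main} and \eqref{eq:segment} give the first assertion of
Theorem~\ref{thm:E}.

\subsection{The integral for $z\notin\Omega(\theta_0)$.}
For large $r$, the point $r$ belongs to the open set $\Omega(\theta_0)$. So the circular arc from
$r$ to $z$ meets the boundary of $\Omega(\theta_0)$ at a point $w=re^{\ii\psi'}$ with
$0<\psi'\le\psi$. Since $\Phi(s)\to\infty$ as $s\to\infty$, we have $\log w=\Phi(s_w)$ with
$s_w\in\partial S(\theta_0)$. Here $\rho_w\to\infty$ as $r\to\infty$, and $\theta_w=\theta_0$
because $\psi'>0$.

We integrate over the contour $\Gamma_w$ built for $w$; by \eqref{eq:infinity}, this is allowed
for any $z$. On this contour $\im s\ge0$, and therefore $|z^s|\le|w^s|$. Applying \eqref{eq:L1}
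and \eqref{eq:segment} at the point $w$, we get
\[
\Bigl|\int_0^\infty\frac{z^s}{\gamma(s)}\,\dd s\Bigr|
\le\int_{\Gamma_w}\Bigl|\frac{w^s}{\gamma(s)}\Bigr|\,|\dd s|
\le o(1)+C\sqrt{\frac{\rho_w}{\e(\rho_w)}}\;e^{\re[s_w\e(s_w)]}\,.
\]
By (C), the exponent equals $(\cos\theta_0+o(1))\rho_w\e(\rho_w)$, and $\cos\theta_0<0$. By
\eqref{eq:slow}, the right-hand side tends to zero. In view of \eqref{eq:sum-int}, this is the
second assertion of Theorem~\ref{thm:E}. \hfill$\Box$

\begin{thebibliography}{9}

\bibitem{BKR} A.~A.~Balkema, C.~Kl\"uppelberg, S.~I.~Resnick,
{\em Densities with Gaussian tails}, Proc. London Math. Soc. (3) {\bf 66} (1993), 568--588.

\bibitem{Gerhold} S.~Gerhold,
{\em Asymptotics for a variant of the Mittag-Leffler function}, arXiv:1103.2285.

\bibitem{Kiro1} A.~Kiro,
{\em On Taylor coefficients of smooth functions}, arXiv:1801.06804.

\bibitem{Kiro2} A.~Kiro,
{\em Moment summation methods and non-homogeneous Carleman classes}, arXiv:2601.06812.

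\bibitem{KS} A.~Kiro, M.~Sodin,
{\em On functions $K$ and $E$ generated by a sequence of moments}, arXiv:1608.07147.

\bibitem{Titchmarsh} E.~C.~Titchmarsh,
{\em The theory of functions}, 2nd ed., Oxford University Press, 1939.

\end{thebibliography}

\end{document}
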